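\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\hor}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Exp}{Exp}

\title{The stability exponent of optimal transport maps\\ on sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a complete sub-Riemannian manifold of step $s\geq 2$ we show that optimal transport maps are never H\"older continuous in the target measure with an exponent above $1/(2s)$, whatever the absolutely continuous source and the Wasserstein distance. This answers a question of Han and Zhu on higher step. We also prove that $1/(2s)$ is attained when no abnormal minimizer joins the source to the targets, and that it is attained for arbitrary compact supports on the complex Engel group, which has step three and abnormal minimizers.
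\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(M,\hor,g_\hor)$ be a complete sub-Riemannian manifold with distance $d$, and let $\rho$ be an absolutely continuous probability measure with compact support, the \emph{source}. Given a \emph{target} measure $\mu$, write $T_\mu$ for the optimal transport map from $\rho$ to $\mu$ for the cost $c=d^2/2$, when it exists. The \emph{stability problem} is to find the exponents $\alpha$ for which
\begin{equation}\label{eq:stab}
\big\| d(T_{\mu_0},T_{\mu_1})\big\|_{L^q(\rho)} \leq C\, W_p(\mu_0,\mu_1)^\alpha
\end{equation}
holds for all targets carried by a fixed compact set $Y$. Here $W_p$ is the Wasserstein distance associated with $d$. In the results recalled below $q=2$.

In Euclidean space, estimates with a dimension-free exponent were obtained in \cite{MDC,DM}, and they were extended to Riemannian manifolds in \cite{KLM}. For $p=1$ and sources of bounded density, M\'erigot \cite{Mer} proved \eqref{eq:stab} with $\alpha=1/4$, which is optimal by examples of Letrouit \cite{Let}. For $p=2$ the best exponent is $1/3$ if the source is uniform on a convex body \cite{OAI} or, more generally, log-concave \cite{WW}.

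\medskip

In sub-Riemannian geometry the existence theory for $T_\mu$ goes back to \cite{AR,AL,FR}. Its stability was studied recently by Han and Zhu \cite{HZ}. They proved \eqref{eq:stab} with $p=1$ and $\alpha=1/4$ on fat manifolds, which have step at most two. In an equiregular region of step $s$ they gave two obstructions: targets with three atoms exclude $\alpha>1/4$, and smooth families of targets exclude $\alpha>1/s$. Thus
\begin{equation}\label{eq:HZ}
\alpha\leq \min\left\{\frac14,\frac1s\right\}.
\end{equation}
They left open whether this bound is attained in higher step, and in particular whether the exponent $1/4$ persists in steps three and four \cite[Sec.\ 1.3]{HZ}. For $p=2$ their three-atom examples exclude only $\alpha>1/3$, and they did not decide whether the Euclidean exponent $1/3$ carries over.

\subsection*{The optimal exponent}

We show that \eqref{eq:HZ} is not attained on any complete manifold of step $s\geq3$. By Theorem \ref{t:upper}, if $Y$ contains an open set on which the step is at least $s\geq2$, then \eqref{eq:stab} forces
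\begin{equation}\label{eq:main}
\alpha\leq \frac{1}{2s}.
\end{equation}
This holds for \emph{every} source $\rho$ and for all $1\leq p,q\leq\infty$. In step two it shows that the exponent $1/4$ of \cite{HZ} does not improve for any $p>1$, so that the $W_2^{1/3}$ estimate fails already on the Heisenberg group.

The examples consist of two parallel rows of atoms. Along a row the atoms have coordinate spacing $t$ in a direction of weight $s$, so consecutive ones are at distance of order $t^{1/s}$. The second row is a horizontal translate of the first, at distance of order $t^2$. Exchanging mass between the rows moves the target by $t^2$. However, a source point loses less by moving one place along its row than by changing row, and so a fixed fraction of the mass moves by $t^{1/s}$.

\medskip

Section \ref{s:stability} contains the matching estimates, with $p=1$ and $q=s$, for sources of bounded density. The first, Theorem \ref{t:ideal}, assumes that no abnormal minimizer joins the source to $Y$. It is a short consequence of semiconcavity, along the lines of \cite{Mer,HZ}. Together with \eqref{eq:main} it identifies $1/(2s)$ as the exact exponent, for disjoint supports, on all equiregular ideal manifolds, and these exist in every step (Corollary \ref{c:sharp}).

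The second, Theorem \ref{t:engel}, gives the exponent $1/6$ on the complex Engel group with no condition on the supports. To our knowledge this is the first H\"older estimate for optimal maps on a Carnot group of step three. Abnormal minimizers issue from every point of this group, and our upper bound for the Hessian of $c$ blows up near them (Theorem \ref{t:hessian}). We build a convex function of the covector whose Hessian degenerates at the reciprocal rate. The associated nonlinear sub-Laplacian of $c$ is then bounded above (Theorem \ref{t:laplacian}), and a general principle, Theorem \ref{t:principle}, converts such a bound into stability.

We do not claim that $1/(2s)$ is attained on every manifold. In particular, our positive results do not cover overlapping supports in step $s\geq4$ or on the real Engel group.

\section{Preliminaries: distance and duality}\label{s:prelim}

\subsection{The sub-Riemannian distance}

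Throughout, $M$ is connected, $\hor\subset TM$ is a smooth bracket-generating sub-bundle, $d$ is complete, and $\mm$ is a measure with smooth positive density. Let $\hor^j_y$ be the span at $y$ of the brackets of horizontal fields of length at most $j$. The \emph{step} at $y$ is the least $s$ with $\hor^s_y=T_yM$. A point is \emph{regular} if all the $\dim\hor^j$ are constant near it. Regular points form an open dense set, and $M$ is \emph{equiregular} if all its points are regular. We write $\exp_x:T_x^*M\to M$ for the exponential map. A horizontal curve is \emph{abnormal} if it is a critical point of the endpoint map, and $M$ is \emph{ideal} if no non-constant minimizer is abnormal. See \cite{ABB,Rif} for background.

We need two consequences of the ball-box theorem.

\begin{lemma}[\cite{NSW}]\label{l:ballbox}
Let $\iota:M\to\R^N$ be a smooth embedding.
\begin{enumerate}[\rm (a)]
\item If the step is at most $s$ on a compact set $Y$, then $d(y,y')^s\leq C|\iota(y)-\iota(y')|$ for $y,y'\in Y$.
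\item Let $y$ be a regular point of step $s\geq2$, and let $Z$ be a vector field with $Z(y)\notin\hor^{s-1}_y$. Then $d(e^{\tau Z}y,e^{\tau'Z}y)\geq C^{-1}|\tau-\tau'|^{1/s}$ for all small $\tau,\tau'$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{Agr,RT,CR,Rif}]\label{l:regularity}
The cost $c=d^2/2$ has the following properties.
\begin{enumerate}[\rm (a)]
\item If $\varphi$ is differentiable at $x$ and $c(\cdot,y)-\varphi$ has a local minimum at $x$, then $y=\exp_x(-d_x\varphi)$.
\item For each $x$ there is an open dense set of points $y$ such that $c$ is smooth in a neighbourhood of $(x,y)$.
\item Let $K,Y$ be compact sets such that no minimizer from $K$ to $Y$ is abnormal. Then each point of $K$ lies in a coordinate ball on which the functions $c(\cdot,y)$, $y\in Y$, are uniformly Lipschitz and uniformly semiconcave.
\end{enumerate}
\end{lemma}

Statement (c) is usually given for ideal manifolds, but its proof is local. The minimizers from $K$ to $Y$ form a compact set in the $H^1$ topology, and the endpoint map is a submersion at each of them. The implicit function theorem then gives upper supports for $c(\cdot,y)$, with uniform $C^2$ bounds, at all points near $K$.

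\begin{remark}\label{r:twist}
Where $c$ is smooth, (a) and the symmetry of $c$ give $x=\exp_y(-d_yc(x,\cdot))$. Differentiating in $x$ shows that the mixed derivative $\partial^2_{xy}c$ is non-degenerate there.
\end{remark}

\subsection{Kantorovich duality}

Let $K,Y\subset M$ be compact, $D=\diam(K\cup Y)$, and $\rho\in\PP(K)$. The \emph{defect} of a function $\psi\in C(Y)$ is
\[
R(x,y)=c(x,y)-\psi(y)-\min_{y'\in Y}\big(c(x,y')-\psi(y')\big)\geq0.
\]
For each $\mu\in\PP(Y)$ there is a $D$-Lipschitz $\psi$ whose defect vanishes almost everywhere for every optimal plan from $\rho$ to $\mu$, see \cite[Thm.\ 5.10]{Vil}.

Optimal maps are not known to exist in the generality of Section \ref{s:upper}, so we work with plans. A \emph{joining} of two plans $\pi_0,\pi_1$ with first marginal $\rho$ is a probability measure $\gamma$ on $K\times Y\times Y$ whose $(x,y_i)$-marginal is $\pi_i$. If the $\pi_i$ are induced by maps $T_i$, the only joining is $(\mathrm{id},T_0,T_1)_\#\rho$. The next reduction is the one used in \cite{Mer,HZ}.

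\begin{lemma}\label{l:reduction}
Assume that
\begin{equation}\label{eq:coercive}
\int d(y_0,y_1)^s\,d\gamma\leq C_*\,\mathcal D^{1/2},\qquad \mathcal D:=\int R(x,y_1)\,d\gamma,
\end{equation}
for every $\psi\in C(Y)$ and every $\gamma\in\PP(K\times Y\times Y)$ with first marginal $\rho$ such that $R(x,y_0)=0$ $\gamma$-almost everywhere. Then for each $\mu\in\PP(Y)$ the optimal plan is unique and is induced by a map $T_\mu$, and
\[
\int d(T_{\mu_0},T_{\mu_1})^s\,d\rho\leq C_*\big(2D\,W_1(\mu_0,\mu_1)\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\pi_i$ be optimal for $\mu_i$, and let $\psi_i,R_i$ be as above. Since $\int R_i\,d\pi_i=0$,
\[
\int R_0\,d\pi_1+\int R_1\,d\pi_0=\int(\psi_1-\psi_0)\,d(\mu_1-\mu_0)\leq 2D\,W_1(\mu_0,\mu_1).
\]
Apply \eqref{eq:coercive} to $\psi_0$ and to the joining under which $y_0$ and $y_1$ are independent given $x$. If $\mu_0=\mu_1$ we get $y_0=y_1$ almost everywhere, so the conditional measures of $\pi_0$ and $\pi_1$ are the same Dirac mass. The general case gives the estimate.
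\end{proof}

\subsection{The coercivity principle}

All our positive results rest on the following statement, proved in Appendix \ref{a:principle}. We apply it to $f(x,y)=c(x,y)-\psi(y)$. Its hypotheses then do not involve $\psi$, and the numerator in \eqref{eq:principle} is $R(x,y_1)$.

\begin{theorem}[Coercivity principle]\label{t:principle}
Let $U\subset\R^n$ be open, $V\subset U$ compact, and $Y$ a compact metric space. Let $f:U\times Y\to\R$ and $\chi:Y\to\R$ be continuous, with $f_y:=f(\cdot,y)\in W^{1,1}_{\rm loc}(U)$. Assume that there are $\Lambda>0$ and measurable vector fields $B_y$ on $U$ such that, for all $y,y'\in Y$:
\begin{enumerate}[\rm (i)]
\item $|B_y|\leq\Lambda$, and $\dv B_y\leq\Lambda$ in the sense of distributions;
\item $\langle\nabla f_y-\nabla f_{y'},B_y-B_{y'}\rangle\geq|\chi(y)-\chi(y')|^2$ almost everywhere.
\end{enumerate}
Then for each $\sigma>0$ there is a continuous function $e\geq0$ on $V$, with $\int_Ve\,dx\leq C(U,V)\Lambda\sigma$, such that
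\begin{equation}\label{eq:principle}
|\chi(y_1)-\chi(y_0)|\leq\frac{f(x,y_1)-f(x,y_0)}{\sigma}+e(x)
\end{equation}
whenever $x\in V$, $y_1\in Y$, and $y_0$ minimizes $f(x,\cdot)$ on $Y$.
\end{theorem}

\section{Stability theorems in higher step}\label{s:stability}

In this section $K$ and $Y$ are compact, and $\rho\in\PP(K)$ satisfies $\rho\leq A\mm$ for some constant $A$.

\subsection{Stability away from abnormal minimizers}

\begin{theorem}\label{t:ideal}
Assume that no minimizer from $K$ to $Y$ is abnormal, and that the step is at most $s$ on $Y$. Then optimal maps exist and are unique, and
\[
\big\|d(T_{\mu_0},T_{\mu_1})\big\|_{L^s(\rho)}\leq C\,W_1(\mu_0,\mu_1)^{\frac1{2s}},\qquad\forall\,\mu_0,\mu_1\in\PP(Y).
\]
\end{theorem}
\begin{proof}
Cover $K$ by finitely many compact sets $V$, each contained in a relatively compact coordinate ball $U$ given by Lemma \ref{l:regularity}(c). Take $B_y=\nabla f_y$, the gradient in coordinates. Condition (i) of Theorem \ref{t:principle} holds by the Lipschitz and semiconcavity bounds. By Lemma \ref{l:regularity}(a) we have $y=\exp_x(-\nabla f_y(x))$ for almost every $x$. The exponential map is Lipschitz on compact sets, so (ii) holds when $\chi$ is a fixed small multiple of a component of the embedding $\iota$.

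Let $\gamma$ be as in Lemma \ref{l:reduction}. Summing \eqref{eq:principle} over the components of $\iota$ and the sets $V$, we get
\[
\int|\iota(y_1)-\iota(y_0)|\,d\gamma\leq C\left(\frac{\mathcal D}{\sigma}+A\sigma\right),\qquad\forall\,\sigma>0.
\]
Optimizing in $\sigma$ and using Lemma \ref{l:ballbox}(a) gives \eqref{eq:coercive}.
\end{proof}

If $\hor\neq TM$, constant curves are abnormal, so the hypothesis of Theorem \ref{t:ideal} forces $K\cap Y=\emptyset$. The rest of this section treats a group on which it can be dropped.

\subsection{The complex Engel group}

The \emph{complex Engel group} $\E$ is $\C^4$, with coordinates $(z,w_0,w_1,w_2)$ and product
\[
(z,w)\cdot(z',w')=\big(z+z',\ w_0+w_0',\ w_1+w_1'+zw_0',\ w_2+w_2'+zw_1'+\tfrac12z^2w_0'\big).
\]
Let $E_u$ be the real left-invariant vector field equal to $u=(u_z,u_0,u_1,u_2)\in\C^4$ at the origin. It is horizontal when $u_1=u_2=0$, and then its squared norm is $|u_z|^2+|u_0|^2$. This makes $\E$ a Carnot group of step three, with growth vector $(4,6,8)$ and homogeneous dimension $Q=14$. We take for $\mm$ the Lebesgue measure, which is a Haar measure. The one-parameter subgroups are
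\begin{equation}\label{eq:subgroup}
e^{ru}=\big(ru_z,\ ru_0,\ ru_1+\tfrac{r^2}2u_zu_0,\ ru_2+\tfrac{r^2}2u_zu_1+\tfrac{r^3}6u_z^2u_0\big),\qquad r\in\R.
\end{equation}

\begin{theorem}\label{t:engel}
Let $K,Y\subset\E$ be any compact sets and $D=\diam(K\cup Y)$. Then optimal maps exist and are unique, and for a universal constant $C$,
\[
\big\|d(T_{\mu_0},T_{\mu_1})\big\|_{L^3(\rho)}\leq C\,(AD^{Q})^{1/6}D^{5/6}\,W_1(\mu_0,\mu_1)^{1/6},\qquad\forall\,\mu_0,\mu_1\in\PP(Y).
\]
\end{theorem}

The proof is completed in Section \ref{s:proofengel}. Until then $C$ denotes a universal constant.

\paragraph{Geodesics.}
A horizontal curve on $[0,1]$ with a given initial point is determined by $z\in H^1$ and $v=\dot w_0\in L^2$, through $\dot w_j=z^jv/j!$. Its energy is $\frac12\int(|\dot z|^2+|v|^2)$. If $z$ is not constant, then $1,z,z^2$ are linearly independent, and
\begin{equation}\label{eq:onto}
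v\mapsto\Big(\int v,\ \int zv,\ \tfrac12\int z^2v\Big)\quad\text{maps $L^2$ onto $\C^3$}.
\end{equation}
Such a curve is not abnormal. Hence the abnormal curves from the origin lie in the subgroup $\Sigma=\{z=w_1=w_2=0\}$. The straight segments of $\Sigma$ are abnormal minimizers.

Let $(z,v)$ be an energy minimizer from $0$ to $y\notin\Sigma$. By the Lagrange multiplier rule there is a polynomial $P(z)=h_0+h_1z+\frac12h_2z^2$ such that $(z,v)$ is critical, for fixed endpoints of $z$, for
\[
\mathcal A(z,v)=\frac12\int\big(|\dot z|^2+|v|^2\big)-\re\int P(z)v.
\]
Denote by $h_z$ the conjugate of $\dot z(0)$. The Euler--Lagrange equations are
\begin{equation}\label{eq:geodesic}
v=\overline{P(z)},\qquad\ddot z=-\overline{P'(z)}\,P(z),\qquad z(0)=0,\qquad\dot z(0)=\overline{h_z}.
\end{equation}
We call $h=(h_z,h_0,h_1,h_2)$ the \emph{covector} of the minimizer, and set
\[
\langle h,u\rangle=\re(h_zu_z+h_0u_0+h_1u_1+h_2u_2),\qquad a(h)=\big(|h_z|^2+|h_1|^2\big)^{1/2}.
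\]
Note that $|\dot z|^2+|v|^2=|h_z|^2+|h_0|^2=d(0,y)^2$. For any $h\in\C^4$, let $\Exp(h)$ be the endpoint of the horizontal curve from $0$ defined by \eqref{eq:geodesic}. The map $\Exp$ is smooth. If $a(h)=0$ then $z\equiv0$, so that $\Exp(h)$ lies in $\Sigma$ and does not depend on $h_2$.

The \emph{index form} is the second derivative of $\mathcal A$:
\[
I(\xi,\eta)=\int\big(|\dot\xi|^2+|\eta|^2\big)-\re\int\big(2P'(z)\xi\eta+h_2v\xi^2\big).
\]

\begin{lemma}\label{l:second}
Let $(z,v)$ be a minimizer from $0$ to $y\notin\Sigma$, with covector $h$. Let $u\in\C^4$, and let $(\xi,\eta)\in H^1\times L^2$ satisfy $\xi(0)=u_z$, $\xi(1)=0$ and
\begin{equation}\label{eq:linear}
\int\eta=-u_0,\qquad\int(z\eta+v\xi)=-u_1,\qquad\int\big(\tfrac12z^2\eta+zv\xi\big)=-u_2.
\end{equation}
Then, as $r\to0$,
\[
c(e^{ru},y)\leq c(0,y)-r\langle h,u\rangle+\frac{r^2}2\Big(I(\xi,\eta)-\re(h_1u_zu_0+h_2u_zu_1)\Big)+o(r^2).
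\]
In particular $I(\xi,\eta)\geq0$ if $u=0$.
\end{lemma}
\begin{proof}
Put $z_r=z+r\xi$. By \eqref{eq:linear}, the curve $(z_r,v+r\eta)$ starting at $e^{ru}$ has the correct final value of $z$, and misses the other coordinates of $y$ by $O(r^2)$. By \eqref{eq:onto} there is a smooth family $v_r=v+r\eta+O(r^2)$ such that $(z_r,v_r)$ ends exactly at $y$. Its energy equals
\[
\mathcal A(z_r,v_r)+\re\sum_{j=0}^2h_j\big(w_j(y)-w_j(e^{ru})\big).
\]
By \eqref{eq:geodesic}, the first variation of $\mathcal A$ in a direction $(\xi',\eta')$ with $\xi'(1)=0$ is $-\re(h_z\xi'(0))$. Hence the $O(r^2)$ correction of $v$ does not contribute at order two, and \eqref{eq:subgroup} gives the expansion.
\end{proof}

We next bound the covectors. The method, which derives a bound on multipliers from a bound on the index, is that of Agrachev and Sarychev \cite{AS}. The complex structure enters through the free choice of a phase.

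\begin{lemma}\label{l:bounded}
There is $C_0$ such that $|h|\leq C_0$ for every minimizer from $0$ to a point $y\notin\Sigma$ with $\frac14\leq d(0,y)\leq3$.
\end{lemma}
\begin{proof}
We have $|h_z|,|h_0|\leq3$. Suppose that $m=|h_1|+|h_2|\to\infty$ along a sequence of such minimizers. After extraction, $P/m$ tends to a non-zero polynomial $\hat h_1z+\frac12\hat h_2z^2$, and the $3$-Lipschitz functions $z$ converge uniformly. As $|P(z)|\leq3$, their limit takes values in the finite zero set of this polynomial, so it vanishes identically.

After a further extraction the endpoints tend to a point $(0,\hat w,0,0)$, whose distance from $0$ is $|\hat w|\geq\frac14$. Then $\int v\to\hat w$ and $\limsup\int|v|^2\leq|\hat w|^2$, so $v\to\hat w$ in $L^2$. It follows that
\[
\frac1m\,I(\xi,\eta)\longrightarrow-\re\int\big(2\hat h_1\xi\eta+\hat h_2\hat w\,\xi^2\big)
\]
on every finite-dimensional space of smooth variations.

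Let $\varphi$ range over a seven-dimensional space of real functions in $C_c^\infty(0,1)$. If $\hat h_2\neq0$, take $(\xi,\eta)=(e^{i\vartheta}\varphi,0)$ with $\hat h_2\hat we^{2i\vartheta}>0$. If $\hat h_2=0$, take $(\xi,\eta)=(\varphi,\varphi/\hat h_1)$. In both cases the limit form is negative definite, and so is $I$ far enough along the sequence. But \eqref{eq:linear} with $u=0$ imposes only six real conditions. This contradicts Lemma \ref{l:second}.
\end{proof}

\subsection{Hessian comparison}

\begin{theorem}\label{t:hessian}
Let $y\notin\Sigma$ with $\frac14\leq d(0,y)\leq3$, and let $h$ be the covector of a minimizer from $0$ to $y$. Then for all $u\in\C^4$, as $r\to0$,
\[
c(e^{ru},y)\leq c(0,y)-r\langle h,u\rangle+Cr^2\|u\|_h^2+o(r^2),
\]
where
\[
\|u\|_h^2=|u_z|^2+|u_0|^2+|u_1|^2+\frac{|u_2|^2}{a(h)^2}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{l:bounded} the coefficients of $I$ are bounded. In view of Lemma \ref{l:second}, it is enough to find an admissible test field with $\|\xi\|_{H^1}+\|\eta\|_{L^2}\leq C\|u\|_h$.

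Write $a=a(h)>0$ and $\tilde z=z/a$. From \eqref{eq:geodesic} we have $|\ddot z|\leq3(|h_1|+C_0|z|)$. Gronwall's lemma and one more differentiation of \eqref{eq:geodesic} give $\|\tilde z\|_{C^3}\leq C$. Moreover
\[
|\dot{\tilde z}(0)|+|\ddot{\tilde z}(0)|=\frac{|h_z|+|h_1||h_0|}{a}\geq\frac1C,
\]
because $a\leq C_0$ and one of $|h_z|,|h_0|$ is at least $\frac18$. So the triples $(a,\tilde z,v)$ have compact closure in $\R\times C^2\times C^0$, and $\tilde z$ is non-constant at each point of the closure. At points of the closure with $a=0$, the function $v$ is a constant of modulus at least $\frac14$.

For a triple in the closure, consider
\[
\mathcal L(\xi,\eta)=\Big(\int\eta,\ \int(a\tilde z\eta+v\xi),\ \int\big(\tfrac a2\tilde z^2\eta+\tilde zv\xi\big)\Big).
\]
It maps $H^1_0\times L^2$ onto $\C^3$. For $a>0$ this follows from \eqref{eq:onto}. For $a=0$, use $\eta$ for the first component, and the linear independence of $v$ and $\tilde zv$ for the other two. By compactness these maps have uniformly bounded right inverses.

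Equation \eqref{eq:linear} reads $\mathcal L(\xi,\eta)=-(u_0,u_1,u_2/a)$. We solve it by adding to $((1-t)u_z,0)$ an element of $H^1_0\times L^2$, which can be taken of norm at most $C\|u\|_h$.
\end{proof}

\subsection{Sub-Laplacian comparison}

Let $E_1,\dots,E_8$ be the fields $E_u$ associated with the standard real basis of $\C^4$. They are divergence free, and the first four form an orthonormal frame of $\hor$. We use the dual basis to identify covectors with $\R^8$, and write $\nabla_Ef=(E_1f,\dots,E_8f)$. On the slab $\{|h_2|^2<1+C_0^2\}$ define
\[
\Phi(h)=|h_0|^2+\frac{|h_z|^2+|h_1|^2}{1+C_0^2-|h_2|^2}.
\]

\begin{lemma}\label{l:Phi}
If $|h_2|\leq C_0$, then the Hessian of $\Phi$ at $h$ in a direction $\dot h$ is comparable, with universal constants, to
\begin{equation}\label{eq:dual}
|\dot h_z|^2+|\dot h_0|^2+|\dot h_1|^2+a(h)^2|\dot h_2|^2.
\end{equation}
Moreover, if $|h|,|h'|\leq C_0$, then
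\begin{equation}\label{eq:monotone}
|\Exp(h)-\Exp(h')|^2\leq C\,\big(\nabla\Phi(h)-\nabla\Phi(h')\big)\cdot(h-h').
\end{equation}
\end{lemma}
\begin{proof}
Put $\omega=(h_z,h_1)$ and $k=1+C_0^2-|h_2|^2\in[1,1+C_0^2]$. The second derivative of $\Phi$ along a straight line is
\[
2|\dot h_0|^2+\frac2k\Big|\dot\omega-\frac{\dot k}k\omega\Big|^2+\frac{2|\omega|^2}{k^2}|\dot h_2|^2.
\]
Since $|\dot k|\leq2C_0|\dot h_2|$ and $|\omega|=a(h)$, the first claim follows.

The derivative of $\Exp$ in the variable $h_2$ is smooth and vanishes where $\omega=0$. On $\{|h|\leq C_0\}$ it is therefore bounded by $Ca(h)$, and $|d_h\Exp(\dot h)|^2$ is at most $C$ times \eqref{eq:dual}. Integration along the segment from $h'$ to $h$ gives \eqref{eq:monotone}.
\end{proof}

\begin{theorem}\label{t:laplacian}
Let $y\in\E$ and $f=c(\cdot,y)$. Then $f\in W^{1,1}_{\rm loc}(\E)$ and $|\nabla_\hor f|=d(\cdot,y)$ almost everywhere. In the sense of distributions:
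\begin{enumerate}[\rm (a)]
\item $\dv\nabla_\hor f\leq C$ on $\E$;
\item $\dv B\leq C$ on the annulus $\{\frac14<d(\cdot,y)<3\}$, where $B=\sum_{i=1}^8\partial_i\Phi(\nabla_Ef)\,E_i$.
\end{enumerate}
At almost every point $x$ of the annulus, $|\nabla_Ef(x)|\leq C_0$ and $y=x\cdot\Exp(-\nabla_Ef(x))$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:regularity}(c), $f$ is locally semiconcave outside the plane $y\Sigma$, and hence twice differentiable almost everywhere. Let $x\notin y\Sigma$ be such a point in the annulus, and let $h$ be the covector of a minimizer from $0$ to $x^{-1}y$. By left-invariance and Theorem \ref{t:hessian},
\[
\nabla_Ef(x)=-h,\qquad E_u^2f(x)\leq C\|u\|_h^2.
\]
This proves the last assertion. The form $\|\cdot\|_h^2$ is dual to \eqref{eq:dual}, and the Hessian of the even function $\Phi$ is non-negative and dominated by \eqref{eq:dual}. Therefore at $x$
\begin{equation}\label{eq:pointwise}
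\sum_{i=1}^4E_i^2f\leq C,\qquad\sum_{i,j=1}^8\partial_{ij}\Phi(\nabla_Ef)\,E_iE_jf\leq C.
\end{equation}
The cost is homogeneous of degree two under dilations. So the first inequality holds almost everywhere on $\E$, and so do $|\nabla_\hor f|=d(\cdot,y)$ and $|\nabla_Ef|\leq C(d(\cdot,y)+d(\cdot,y)^{-1})$. The last bound is locally integrable. Since $f$ is continuous and $y\Sigma$ has codimension six, we obtain $f\in W^{1,1}_{\rm loc}$.

To pass to distributions, work first on an open subset of the annulus whose closure is compact and avoids $y\Sigma$. Let $f_\delta$ be the Euclidean mollifications of $f$, and define $B_\delta$ from $f_\delta$ as $B$ is defined from $f$. The fields $E_7,E_8$ have constant coefficients, so $\nabla_Ef_\delta$ stays in $\{|h_2|\leq C_0\}$, where $\Phi$ is convex. By semiconcavity, the functions
\[
\dv B_\delta=\sum_{i,j}\partial_{ij}\Phi(\nabla_Ef_\delta)\,E_iE_jf_\delta
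\]
are bounded above uniformly in $\delta$. They converge almost everywhere to the second expression in \eqref{eq:pointwise}, and $B_\delta\to B$ in $L^1$. Fatou's lemma gives $\dv B\leq C$ on the annulus minus $y\Sigma$. The same argument gives (a) outside $y\Sigma$.

Finally, $B$ and $\nabla_\hor f$ are locally bounded, and there are cut-off functions vanishing near $y\Sigma$ that tend to $1$ in $W^{1,1}_{\rm loc}$. So both inequalities extend across $y\Sigma$.
\end{proof}

\begin{remark}
Bounds of type (a) on Carnot groups whose distance is Lipschitz off the diagonal were studied by Badreddine and Rifford \cite{BR}. Through Theorem \ref{t:principle} they control the length of the transport. It is (b), together with \eqref{eq:monotone}, that controls its endpoint.
\end{remark}

\subsection{Proof of Theorem \ref{t:engel}}\label{s:proofengel}

We verify \eqref{eq:coercive} with $s=3$. As in the treatment of fat manifolds in \cite{HZ}, we decompose dyadically according to
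\[
\ell=\max\{d(x,y_0),d(x,y_1)\}.
\]
Let $U$ be the open metric ball of radius $\frac1{10}$ about $0$, and $V$ the closed ball of radius $\frac1{20}$. We claim that for every compact $Y$, every $\psi\in C(Y)$ and every $\sigma>0$ there is a function $e\geq0$ on $V$, with $\int_Ve\,d\mm\leq C\sigma$, such that
\begin{equation}\label{eq:unit}
d(y_0,y_1)^3\leq\frac C\sigma R(x,y_1)+e(x)\qquad\text{if }x\in V,\quad R(x,y_0)=0,\quad1<\ell\leq2.
\end{equation}
Observe that $y_0$ minimizes $c(x,\cdot)-\psi$ on every subset of $Y$ that contains it. So Theorem \ref{t:principle} may be applied to such subsets.

Suppose first that $d(x,y_0),d(x,y_1)\geq\frac12$. Then both points belong to
\[
Y'=Y\cap\{0.45\leq d(0,\cdot)\leq2.05\},
\]
and for each $y\in Y'$ the ball $U$ lies in the annulus of Theorem \ref{t:laplacian}. Let $B_y$ be the field in part (b) of that theorem. It satisfies condition (i) of Theorem \ref{t:principle}. Left translations by points of $U$ are uniformly Lipschitz on bounded sets. Hence \eqref{eq:monotone} gives (ii) when $\chi$ is a small universal multiple of a real coordinate of $\C^4$. Summing \eqref{eq:principle} over the eight coordinates and using Lemma \ref{l:ballbox}(a), we get \eqref{eq:unit} in this case.

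In the remaining case one of the two points lies in each of the sets
\[
Y_-=Y\cap\{d(0,\cdot)\leq0.55\},\qquad Y_+=Y\cap\{0.95\leq d(0,\cdot)\leq2.05\}.
\]
On $Y_-\cup Y_+$ take $B_y=\nabla_\hor f_y$, with $\chi=0$ on $Y_-$ and $\chi=\frac15$ on $Y_+$. Condition (i) follows from Theorem \ref{t:laplacian}(a). The left-hand side of (ii) is $|\nabla_\hor f_y-\nabla_\hor f_{y'}|^2\geq|d(\cdot,y)-d(\cdot,y')|^2$, which is at least $\frac1{25}$ on $U$ if $y\in Y_-$ and $y'\in Y_+$. So (ii) holds as well. Since $d(y_0,y_1)\leq4$, inequality \eqref{eq:principle} again gives the bound in \eqref{eq:unit}. Adding the error functions of the two cases proves the claim.

Now let $0<r\leq D$. Translating and dilating \eqref{eq:unit}, we obtain on any closed ball of radius $r/20$
\[
d(y_0,y_1)^3\leq\frac{Cr}\sigma R(x,y_1)+r^3e(x)\qquad\text{if }R(x,y_0)=0,\quad r<\ell\leq2r,
\]
where the integral of $e$ over the ball is at most $C\sigma r^Q$. The set $K$ is covered by at most $C(D/r)^Q$ such balls. For $\gamma$ as in Lemma \ref{l:reduction}, it follows that
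\[
\int_{\{r<\ell\leq2r\}}d(y_0,y_1)^3\,d\gamma\leq C\inf_{\sigma>0}\Big(\frac r\sigma\mathcal D+\sigma r^3AD^Q\Big)=2Cr^2(AD^Q\mathcal D)^{1/2}.
\]
If $\ell=0$ then $y_0=y_1$. Summing over $r=2^{-k}D$, $k\geq1$, therefore gives \eqref{eq:coercive} with $C_*=CD^2(AD^Q)^{1/2}$. Lemma \ref{l:reduction} concludes the proof.\hfill$\qed$

\section{An upper bound for the exponent on general sub-Riemannian manifolds}\label{s:upper}

In this section $M$ is any complete sub-Riemannian manifold. We assume nothing about abnormal minimizers or the existence of optimal maps.

\begin{theorem}\label{t:upper}
Let $O\subset M$ be a non-empty open set on which the step is at least $s\geq2$. Let $\rho$ be any absolutely continuous probability measure on $M$ with compact support. Then there are a compact set $Y\subset O$ and $\kappa>0$ with the following property. For every sufficiently small $\ve>0$ there exist $\mu_0,\mu_1\in\PP(Y)$ such that $W_\infty(\mu_0,\mu_1)\leq\ve$ and
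\[
\gamma\Big\{d(y_0,y_1)\geq\kappa\,\ve^{\frac1{2s}}\Big\}\geq\kappa
\]
for every joining $\gamma$ of optimal plans from $\rho$ to $\mu_0$ and to $\mu_1$. In particular \eqref{eq:stab} fails for all $\alpha>\frac1{2s}$ and all $1\leq p,q\leq\infty$.
\end{theorem}

Since $W_1\leq W_p$ and $W_p$ is bounded on $\PP(Y)$, combining this with Theorems \ref{t:ideal} and \ref{t:engel} gives the following.

\begin{corollary}\label{c:sharp}
Let $M$ be equiregular of step $s\geq2$. Let $\rho$ have bounded density and compact support, and let $Y$ be a compact set with non-empty interior. Assume one of the following:
\begin{enumerate}[\rm (i)]
\item $M$ is ideal and $Y\cap\spt\rho=\emptyset$;
\item $M$ is the complex Engel group.
\end{enumerate}
Then, for $1\leq p\leq\infty$ and $1\leq q\leq s$, estimate \eqref{eq:stab} holds on $\PP(Y)$ with an exponent $\alpha>0$ if and only if $\alpha\leq\frac1{2s}$.
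\end{corollary}

\begin{remark}
In rank at least three, structures with no non-constant abnormal minimizer contain an open dense set for the Whitney topology \cite{CJT}. A small perturbation of the free Carnot group of rank three and step $s$ is complete and has the same growth vector. So case (i) occurs in every step $s\geq2$.
\end{remark}

We first fix the geometric data of the construction. Let $K=\spt\rho$ and $x_*\in K$. By Lemma \ref{l:regularity}(b) there is a regular point $y_*\in O$ such that $c$ is smooth near $(x_*,y_*)$. Increasing $s$ only strengthens the conclusion, so we may assume that the step at $y_*$ is exactly $s$.

Let $N\subset O$ be a closed coordinate ball centred at $y_*$, so small that $c$ is smooth near $\{x_*\}\times N$ and that there is a unit horizontal field $X$ near $N$. Let $Z$ be a vector field with $Z(y_*)\notin\hor^{s-1}_{y_*}$, and put $\Gamma(\tau)=e^{\tau Z}y_*$ for $\tau\in J=[-\tau_0,\tau_0]$. We take $\tau_0$ so small that $\Gamma(J)$ lies in the interior of $N$ and Lemma \ref{l:ballbox}(b) applies on $J$. Set
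\begin{gather*}
\tilde c(x,y)=c(x,y)-c(x_*,y),\\
f(x,\tau)=\tilde c(x,\Gamma(\tau))+\frac{\tau^2}2,\qquad b(x,\tau)=\big(X\tilde c(x,\cdot)\big)(\Gamma(\tau)),
\end{gather*}
where $b$ is defined for $x$ near $x_*$. The first lemma shows that targets placed on $\partial N$ screen the curve $\Gamma$ from all sources away from $x_*$.

\begin{lemma}\label{l:local}
There are an open neighbourhood $V$ of $x_*$ and $\delta>0$ such that:
\begin{enumerate}[\rm (a)]
\item $c$ is smooth near $\overline V\times N$, and $\frac12\leq\partial^2_\tau f\leq2$ on $V\times J$;
\item for $x\in V$ the minimum $F(x)$ of $f(x,\cdot)$ is attained at a point $\tau(x)$ with $|\tau(x)|\leq\tau_0/2$, and $x\mapsto(\tau(x),b(x,\tau(x)))$ is a smooth submersion from $V$ to $\R^2$;
\item the function $G(x)=\delta+\min_{\partial N}\tilde c(x,\cdot)$ satisfies $f(x,\tau)\geq G(x)+2\delta$ for all $x\in K\setminus V$ and $\tau\in J$.
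\end{enumerate}
\end{lemma}
\begin{proof}
We have $f(x_*,\tau)=\tau^2/2$ and $b(x_*,\tau)=0$. So (a) holds for a small relatively compact $V$, and $\tau(x)$ is smooth with $\tau(x_*)=0$. At $x_*$, the differentials of the two functions in (b) are $-\partial^2_{xy}c(\cdot,Z)$ and $\partial^2_{xy}c(\cdot,X)$. They are independent by Remark \ref{r:twist}, because $X$ is horizontal and $Z$ is not. Shrinking $V$ gives (b).

Suppose that $\tilde c(x,\cdot)$ has a local minimum at an interior point $y$ of $N$. By Lemma \ref{l:regularity}(a), both $x$ and $x_*$ equal $\exp_y(-d_yc(x_*,\cdot))$. Hence
\[
\min_{\partial N}\tilde c(x,\cdot)<\min_{\Gamma(J)}\tilde c(x,\cdot),\qquad\forall\,x\neq x_*.
\]
Both sides are continuous in $x$. On the compact set $K\setminus V$ their difference is thus at least $3\delta$ for some $\delta>0$, which gives (c).
\end{proof}

Since $F(x_*)=0<\delta=G(x_*)$, the set $\Omega=\{x\in V:F(x)<G(x)\}$ is a neighbourhood of $x_*$, and $\rho(\Omega)>0$. The second lemma selects two portions of the source which lie over the same part of $\Gamma$ and will prefer opposite rows.

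\begin{lemma}\label{l:split}
There is $b_0\in\R$ such that the function $\beta(x)=b(x,\tau(x))-b_0$ on $V$ has the following properties.
\begin{enumerate}[\rm (a)]
\item There are measures $\rho^\pm\leq\rho$, carried by $\Omega\cap\{\pm\beta<0\}$, with $\tau_\#\rho^+=\tau_\#\rho^-$. This common image $\nu$ has mass $\kappa_0>0$.
\item There is $\theta>0$ such that $\rho(V\cap\{|\beta|<\theta\})\leq\kappa_0/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $\rho|_\Omega$ under the submersion of Lemma \ref{l:local}(b) is a non-zero measure on $\R^2$ with a density $k(\tau,b)$. For a set of $\tau$ of positive measure, $k(\tau,\cdot)$ is integrable and non-zero, so it has positive integral on both sides of some rational number. By countability, one rational $b_0$ serves for a set of $\tau$ of positive measure.

Let $\nu^\pm$ be the image under $\tau$ of the restriction of $\rho$ to $\Omega\cap\{\pm\beta<0\}$. By the choice of $b_0$, the measure $\nu=\nu^+\wedge\nu^-$ is non-zero. Multiplying the two restrictions by $\frac{d\nu}{d\nu^\pm}\circ\tau$ gives (a). The set $\{\beta=0\}$ is a smooth hypersurface, hence $\rho$-negligible, and (b) follows.
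\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}

Let $0<\ve\leq t$ be small. The constants below depend on the data just fixed, but not on $\ve$ or $t$. For the integers $j$ with $jt\in J$, set
\[
y_j^\pm=e^{\pm\ve X}\Gamma(jt).
\]
These points lie in $N$, at a fixed positive distance from $\partial N$. We call $y_j^+$ and $y_j^-$ \emph{twins}. They are distinct, and their distance is at most $2\ve$. By Lemma \ref{l:ballbox}(b) and $\ve\leq t$, any two of the points with different indices $j$ are at distance at least $C^{-1}t^{1/s}$ when $t$ is small. Our targets will be carried by $Y_t=\partial N\cup\{y_j^\pm\}\subset Y:=N$.

\paragraph{An approximate dual solution.}
Define $\psi$ on $Y_t$ by $\psi=-\delta$ on $\partial N$ and $\psi(y_j^\pm)=-\frac12(jt)^2\pm\ve b_0$. For $x\in V$, Taylor's formula gives
\[
\tilde c(x,y_j^\pm)-\psi(y_j^\pm)=f(x,jt)\pm\ve\big(b(x,jt)-b_0\big)+O(\ve^2).
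\]
By Lemma \ref{l:local}(a), $f(x,jt)-F(x)$ lies between $\frac14|jt-\tau(x)|^2$ and $|jt-\tau(x)|^2$. Also $b$ is Lipschitz in $\tau$. By Young's inequality there is $C_1$ such that, for $x\in V$,
\begin{equation}\label{eq:twosided}
-C_1\ve^2\leq\tilde c(x,y_j^\pm)-\psi(y_j^\pm)-\big(F(x)\pm\ve\beta(x)\big)\leq2|jt-\tau(x)|^2+C_1\ve^2.
\end{equation}
Put
\[
\phi=\begin{cases}\min\{G,\,F-\ve|\beta|\}-C_1\ve^2&\text{on }K\cap V,\\ G-C_1\ve^2&\text{on }K\setminus V,\end{cases}
\qquad S(x,y)=\tilde c(x,y)-\psi(y)-\phi(x).
\]
For $y\in\partial N$ we have $S(x,y)\geq0$ by the definition of $G$. For $x\in K\cap V$ we have $S(x,y_j^\pm)\geq0$ by \eqref{eq:twosided}. For $x\in K\setminus V$, Lemma \ref{l:local}(c) and the Lipschitz continuity of $\tilde c(x,\cdot)$ with respect to $d$ give $S(x,y_j^\pm)\geq2\delta-C\ve\geq\delta$. Thus $S\geq0$ on $K\times Y_t$.

Adding the lower bounds in \eqref{eq:twosided} for the two signs gives $S(x,y_j^+)+S(x,y_j^-)\geq2\ve|\beta(x)|$ on $K\cap V$. Consequently, for small $\ve$,
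\begin{equation}\label{eq:twins}
S(x,y_j^+)+S(x,y_j^-)\geq2\ve\theta,\qquad\forall\,x\in K\setminus\big(V\cap\{|\beta|<\theta\}\big).
\end{equation}

\paragraph{The targets.}
For $|\tau|\leq\tau_0/2$ choose, in a Borel way, an even integer $j_0(\tau)$ and an odd integer $j_1(\tau)$ with $|j_i(\tau)t-\tau|\leq t$. Define a Borel map $T:K\to Y_t$ as follows. If $x\in V$ and $F(x)-\ve|\beta(x)|<G(x)$, let $T(x)=y^\pm_{j_0(\tau(x))}$, with the sign chosen so that $\pm\beta(x)\leq0$. Otherwise let $T(x)$ be a point of $\partial N$ that realizes the minimum defining $G(x)$.

For $i=0,1$ let $\hat\pi_i$ be the plan which sends
\[
\rho^+\text{ by }x\mapsto y^+_{j_i(\tau(x))},\qquad\rho^-\text{ by }x\mapsto y^-_{j_{1-i}(\tau(x))},\qquad\rho-\rho^+-\rho^-\text{ by }T.
\]
Recall that $F<G$ on $\Omega$. By \eqref{eq:twosided} we therefore have, $\hat\pi_i$-almost everywhere,
\begin{equation}\label{eq:competitor}
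S\leq2t^2+2C_1\ve^2\leq C_2t^2.
\end{equation}
Let $\mu_i$ be the second marginal of $\hat\pi_i$. Apart from a common summand, $\mu_0$ and $\mu_1$ are
\[
\int\Big(\delta_{y^+_{j_0(\tau)}}+\delta_{y^-_{j_1(\tau)}}\Big)d\nu(\tau)\qquad\text{and}\qquad\int\Big(\delta_{y^-_{j_0(\tau)}}+\delta_{y^+_{j_1(\tau)}}\Big)d\nu(\tau).
\]
The second measure is obtained from the first by moving each atom to its twin. With $E=\{y_j^+:j\text{ even}\}$, we get
\begin{equation}\label{eq:targets}
W_\infty(\mu_0,\mu_1)\leq2\ve,\qquad\mu_0(E)-\mu_1(E)=\kappa_0.
\end{equation}

\paragraph{Conclusion.}
Let $\pi_i$ be any optimal plan from $\rho$ to $\mu_i$, and let $\gamma$ be a joining of $\pi_0$ and $\pi_1$. The function $S$ differs from $c$ by a bounded Borel function of $x$ and one of $y$. Optimality and \eqref{eq:competitor} therefore give
\[
\int S\,d\pi_i\leq\int S\,d\hat\pi_i\leq C_2t^2.
\]
Let $\mathcal T$ be the event that $y_0$ and $y_1$ are twins. Since $S\geq0$, inequality \eqref{eq:twins} and Lemma \ref{l:split}(b) yield
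\[
2\ve\theta\Big(\gamma(\mathcal T)-\frac{\kappa_0}4\Big)\leq\int\big(S(x,y_0)+S(x,y_1)\big)\,d\gamma\leq2C_2t^2.
\]
We now choose $\ve=Lt^2$ with $L=4C_2/(\kappa_0\theta)$, which is compatible with $\ve\leq t$ for small $t$. Then $\gamma(\mathcal T)\leq\kappa_0/2$.

On the other hand, \eqref{eq:targets} shows that the event $\{y_0\in E,\ y_1\notin E\}$ has probability at least $\kappa_0$. On this event and outside $\mathcal T$, the point $y_1$ lies either on $\partial N$ or at an index different from that of $y_0$. Hence, with probability at least $\kappa_0/2$,
\[
d(y_0,y_1)\geq C^{-1}t^{1/s}=C^{-1}(\ve/L)^{\frac1{2s}}.
\]
Together with \eqref{eq:targets}, this proves the theorem after renaming $2\ve$ as $\ve$.\hfill$\qed$

\appendix

\section{Proof of the coercivity principle}\label{a:principle}

We prove Theorem \ref{t:principle} by replacing a minimum with a soft minimum. In \cite{KLM,HZ} this regularization is used to bound the concavity of the Kantorovich functional from below. Here we bound it from above.

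For $r\in\R$ let $\phi_r(x)=\min_{y\in Y}(f(x,y)-r\chi(y))$, and put
\[
e=\frac{2\phi_0-\phi_\sigma-\phi_{-\sigma}}{\sigma}.
\]
This function is continuous, and it is non-negative because $\phi_r$ is concave in $r$. If $y_0$ minimizes $f(x,\cdot)$, then
\[
\phi_{\pm\sigma}(x)\leq f(x,y_1)\mp\sigma\chi(y_1),\qquad\phi_{\mp\sigma}(x)\leq f(x,y_0)\pm\sigma\chi(y_0).
\]
Adding these inequalities, for each choice of sign, gives \eqref{eq:principle}.

Fix $\zeta\in C_c^\infty(U)$ with $\zeta\geq0$ and $\zeta=1$ on $V$. It remains to show that
\begin{equation}\label{eq:secondiff}
\int\zeta\,(2\phi_0-\phi_\sigma-\phi_{-\sigma})\,dx\leq\sigma^2\Lambda\int(\zeta+|\nabla\zeta|)\,dx.
\end{equation}
Minima over finite subsets of $Y$ approximate $\phi_r$ uniformly on $\spt\zeta$. So we may assume that $Y$ is finite, and we index $f,\chi,B$ by $j$. For $\epsilon>0$ set
\[
\phi_r^\epsilon=-\epsilon\log\sum_je^{-(f_j-r\chi_j)/\epsilon},\qquad w_j=e^{(\phi^\epsilon_r-f_j+r\chi_j)/\epsilon}.
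\]
The weights $w_j$ are positive, belong to $W^{1,1}_{\rm loc}(U)$, and have sum one. Differentiation gives
\[
-\partial_r^2\phi_r^\epsilon=\frac1{2\epsilon}\sum_{j,k}w_jw_k|\chi_j-\chi_k|^2,\qquad\nabla w_j=-\frac1\epsilon\sum_kw_jw_k(\nabla f_j-\nabla f_k).
\]
Symmetrizing in $j,k$ and using (ii), we get
\[
-\sum_j\langle\nabla w_j,B_j\rangle=\frac1{2\epsilon}\sum_{j,k}w_jw_k\langle\nabla f_j-\nabla f_k,B_j-B_k\rangle\geq-\partial_r^2\phi_r^\epsilon.
\]
Since $B_j$ is bounded, the inequality $\dv B_j\leq\Lambda$ can be tested against the non-negative, compactly supported $W^{1,1}$ function $\zeta w_j$. Summing over $j$,
\[
-\int\zeta\,\partial_r^2\phi_r^\epsilon\,dx\leq\Lambda\int\zeta\,dx+\int\Big\langle\nabla\zeta,\sum_jw_jB_j\Big\rangle dx\leq\Lambda\int(\zeta+|\nabla\zeta|)\,dx.
\]
Multiply by $\sigma-|r|$ and integrate over $r\in[-\sigma,\sigma]$. This gives \eqref{eq:secondiff} for $\phi_r^\epsilon$, which tends uniformly to $\phi_r$ as $\epsilon\to0$.\hfill$\qed$

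\begin{thebibliography}{99}

\bibitem{Agr} A.~Agrachev. Any sub-Riemannian metric has points of smoothness. \emph{Dokl. Math.} 79 (2009).

\bibitem{ABB} A.~Agrachev, D.~Barilari and U.~Boscain. \emph{A comprehensive introduction to sub-Riemannian geometry}. Cambridge University Press, 2020.

\bibitem{AL} A.~Agrachev and P.~W.~Y.~Lee. Optimal transportation under nonholonomic constraints. \emph{Trans. Amer. Math. Soc.} 361 (2009).

\bibitem{AS} A.~Agrachev and A.~Sarychev. Sub-Riemannian metrics: minimality of abnormal geodesics versus subanalyticity. \emph{ESAIM Control Optim. Calc. Var.} 4 (1999).

\bibitem{AR} L.~Ambrosio and S.~Rigot. Optimal mass transportation in the Heisenberg group. \emph{J. Funct. Anal.} 208 (2004).

\bibitem{BR} Z.~Badreddine and L.~Rifford. Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups. \emph{Ann. Inst. Fourier} 70 (2020).

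\bibitem{CR} P.~Cannarsa and L.~Rifford. Semiconcavity results for optimal control problems admitting no singular minimizing controls. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008).

\bibitem{CJT} Y.~Chitour, F.~Jean and E.~Tr\'elat. Genericity results for singular curves. \emph{J. Differential Geom.} 73 (2006).

\bibitem{DM} A.~Delalande and Q.~M\'erigot. Quantitative stability of optimal transport maps under variations of the target measure. \emph{Duke Math. J.} 172 (2023).

\bibitem{FR} A.~Figalli and L.~Rifford. Mass transportation on sub-Riemannian manifolds. \emph{Geom. Funct. Anal.} 20 (2010).

\bibitem{HZ} B.-X.~Han and Z.-N.~Zhu. Stability of optimal transport on sub-Riemannian manifolds. arXiv:2610.09688, 2026.

\bibitem{KLM} J.~Kitagawa, C.~Letrouit and Q.~M\'erigot. Stability of optimal transport maps on Riemannian manifolds. Preprint, 2025.

\bibitem{Let} C.~Letrouit. Unstable optimal transport maps. 2026. Theorem 2, as reported in \cite{HZ}.

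\bibitem{Mer} Q.~M\'erigot. Work on the sharp stability of Brenier maps, 2026. Theorems 3.1 and 3.4, as reported in \cite{HZ}.

\bibitem{MDC} Q.~M\'erigot, A.~Delalande and F.~Chazal. Quantitative stability of optimal transport maps and linearization of the 2-Wasserstein space. \emph{Proceedings of AISTATS}, 2020.

\bibitem{NSW} A.~Nagel, E.~M.~Stein and S.~Wainger. Balls and metrics defined by vector fields I: basic properties. \emph{Acta Math.} 155 (1985).

\bibitem{OAI} OpenAI. Sharp one-third stability of Brenier maps. Preprint, github.com/openai/math, 2026.

\bibitem{Rif} L.~Rifford. \emph{Sub-Riemannian geometry and optimal transport}. Springer, 2014.

\bibitem{RT} L.~Rifford and E.~Tr\'elat. Morse--Sard type results in sub-Riemannian geometry. \emph{Math. Ann.} 332 (2005).

\bibitem{Vil} C.~Villani. \emph{Optimal transport, old and new}. Springer, 2009.

\bibitem{WW} S.~Wang and X.~Wang. One-third H\"older stability of optimal transport maps from log-concave sources. arXiv:2611.05534, 2026.

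\end{thebibliography}

\end{document}
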